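\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\prc}{{\mathrm{prc}}}

\begin{document}

\title{Excellence of the $p$-radical closure in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local noetherian ring of characteristic $p>0$ with integral completion $\hat R$, whose residue field has finite $p$-degree. We show that the $p$-radical closure of $R$ in $\hat R$ is excellent, with completion $\hat R$, if and only if $\Frac(\hat R)$ is separable over a purely inseparable extension of $\Frac(R)$. This extends a theorem of Schr\"oer from discrete valuation rings to all dimensions and arbitrary singularities. The result is sharp: for every complete local domain of dimension at least two whose residue field has infinite $p$-degree, it fails for some $R$ with that completion. We also determine the algebras that arise as completions of finite intermediate rings.
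\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In characteristic $p>0$, an element of a local noetherian domain $R$ may acquire a $p$-th root in the completion $\hat R$. This is the source of many classical non-excellent rings, among them those of Nagata \cite{Nagata}. In dimension one, the phenomenon was analyzed by Bennett \cite{Bennett} and Olberding \cite{Olberding}. It is natural to ask whether the ring is repaired by adjoining all such roots.

Suppose that $R$ is \emph{formally integral}, that is, $\hat R$ is a domain. Schr\"oer \cite{Schroeer} introduced the \emph{$p$-radical closure}
$$
R^\prc=\{b\in\hat R\mid b^{p^\nu}\in R\text{ for some }\nu\geq0\}.
$$
Write $F=\Frac(R)$ and $K=\Frac(\hat R)$, and let $F_\infty$ be the largest purely inseparable extension of $F$ inside $K$. Then $R^\prc=\hat R\cap F_\infty$. Consider the condition
\begin{equation}
\text{the field extension $F_\infty\subset K$ is separable.}\tag{S}
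\end{equation}
Schr\"oer proved that $(\hat A)_\red=\hat R$ for each finite $R$-algebra $A\subset R^\prc$, and that nilpotents really occur if $A\neq R$ (\cite{Schroeer}, Theorem 3.2 and Corollary 3.3). He deduced that the nilpotents disappear in the limit, so that $R^\prc$ is noetherian with completion $\hat R$, in two situations. In the first, $\hat R$ is normal, all formal fibers of $R$ are reduced, and a cofinal family of the $A$ have noetherian normalization with reduced completion (Theorem 3.10). In the second, $R$ is a discrete valuation ring satisfying (S), and then $R^\prc$ is even excellent (Theorem 4.4). He asked when the cofinality holds, and whether the results on discrete valuation rings extend to regular local rings. We are not aware of later work on these questions.

The goal of this paper is to answer them. Let $k$ be the residue field. Our main result is Theorem \ref{main}: \emph{If $[k:k^p]<\infty$ or $\dim(R)\leq1$, then $R^\prc$ is excellent if and only if {\rm(S)} holds, and in this case its completion is $\hat R$.} Nothing is assumed about the singularities of $R$ or its non-generic formal fibers. Moreover, $R^\prc$ is then universal for local homomorphisms from $R$ to reduced excellent local rings. The special case $F=F_\infty$, where the ring is noetherian from the outset, is covered by known criteria for excellence, compare Datta and Smith \cite{DS}. The difficulty in general is to prove that $R^\prc$ is noetherian.

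The hypotheses are optimal, by Theorem \ref{counter}: \emph{Every complete local noetherian domain of characteristic $p$ and dimension at least two is the completion of some $R$ for which $R^\prc$ is not noetherian. If $[k:k^p]=\infty$, one can achieve in addition that {\rm(S)} holds.} So we obtain the exact list of completions for which Schr\"oer's theorem on discrete valuation rings stays true.

We sharpen the other two results as well. The cofinality assumption turns out to be superfluous (Theorem \ref{cofinal}). The equality $(\hat A)_\red=\hat R$ is completed to a necessary and sufficient description of the algebras $\hat A$ that occur (Theorem \ref{finite}).

The idea for the main result is to regard $R^\prc$ as the ring of invariants for the equivalence relation given by $(\hat R\otimes_R\hat R)_\red$. Passing to the reduction usually destroys flatness, but we show that under (S) it does not. We then prove that taking invariants is an exact functor.

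\medskip
The paper is organized as follows. Section \ref{s1} collects facts on the relative Frobenius. Flatness is established in Section \ref{s2}, and exactness in Section \ref{s3}. Section \ref{s4} contains the applications to the $p$-radical closure. In Section \ref{s5} we treat finite intermediate rings, and in Section \ref{s6} we construct the counterexamples.

\section{Pristine algebras}\label{s1}

Throughout, rings are commutative $\FF_p$-algebras, and $q$ denotes a power of $p$. For a reduced ring $T$, we write $T^{1/\infty}=\bigcup T^{1/q}$ for the perfection. A ring is \emph{F-finite} if its Frobenius map is finite. By Kunz \cite{Kunz}, F-finite noetherian rings are excellent and have finite dimension.

For a $T$-algebra $G$, let $G^{(q)}$ be the base change along the $q$-th power map of $T$. The \emph{relative Frobenius} $G^{(q)}\to G$ sends $g\otimes t$ to $g^qt$. Its image is $T[G^q]$, and its kernel is a nil ideal. If it is surjective or bijective for $q=p$, the same holds for all $q$. Following Carvajal-Rojas and St\"abler \cite{CS}, we call $G$ \emph{pristine} if it is flat and the relative Frobenius is bijective. This property is stable under base change and composition.

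\begin{lemma}\label{basic}
Let $G$ be an algebra over a reduced noetherian ring $T$.
\begin{enumerate}[\rm(i)]
\item If $G$ is pristine, then it is reduced, its fibers are geometrically reduced, and $G\otimes_TT^{1/q}=G^{1/q}$.
\item If $G$ is flat, with $G=T[G^p]$ and geometrically reduced generic fibers, then it is pristine.
\end{enumerate}
\end{lemma}

\proof
(i) The Frobenius of $G$ is the composite $G\to G^{(p)}\to G$, and the first map is injective by flatness. So $G$ is reduced, and this applies to every base change to a field. The last equality restates that $G^{(q)}\to G$ is bijective.

(ii) The flat $T$-algebra $G^{(p)}$ embeds into the product of its generic fibers, which are reduced. Hence the kernel of the relative Frobenius vanishes.
\qed

\medskip
The next observation allows us to pass to nilpotent thickenings of the base.

\begin{lemma}\label{image}
Let $T_1\subset T_2$ be noetherian rings, and $S$ a $T_1$-algebra with $S=T_1[S^p]$, such that $S_\red$ is pristine over $(T_1)_\red$. Let $G$ be a quotient of $S\otimes_{T_1}T_2$ by a nil ideal, and suppose that $G$ is pristine over $T_2$. Then the image $H$ of $S\to G$ is flat over $T_1$, and $H\otimes_{T_1}T_2=G$.
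\end{lemma}

\proof
Put $\bar T_i=(T_i)_\red$. Both $G\otimes_{T_2}\bar T_2$ and $S_\red\otimes_{\bar T_1}\bar T_2$ are quotients of $S\otimes_{T_1}T_2$ by nil ideals. They are reduced by Lemma \ref{basic}, hence equal. Choose $q$ so large that the $q$-th power maps factor through homomorphisms $f_i:\bar T_i\to T_i$. The $T_1$-algebra $H'=S_\red\otimes_{\bar T_1,f_1}T_1$ is flat, and
$$
H'\subset H'\otimes_{T_1}T_2=(G\otimes_{T_2}\bar T_2)\otimes_{\bar T_2,f_2}T_2=G^{(q)}\simeq G.
$$
The composite sends $\bar s\otimes t$ to $s^qt$. Since $S=T_1[S^q]$, it identifies $H'$ with $H$.
\qed

\medskip
We also need a device that is well known from the theory of tight closure.

\begin{lemma}\label{uniform}
Let $T$ be reduced and $\phi:T^{1/p}\to T$ be $T$-linear, with $\phi(1)=c$. Then the formulas
$$
\phi_1(z)=c^2z,\qquad \phi_{pq}(z)=\phi\big(c^{(p-2)/p}\,\phi_q(z^p)^{1/p}\big)
$$
define $T$-linear maps $\phi_q:T^{1/q}\to T$ with $\phi_q(1)=c^2$ for all $q$.
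\end{lemma}

\proof
By induction, the map $z\mapsto\phi_q(z^p)^{1/p}$ is $T^{1/p}$-linear, and we have $\phi_{pq}(1)=\phi(c)=c^2$.
\qed

\section{The reduction of a flat algebra}\label{s2}

The following is the first of our two key results.

\begin{theorem}\label{flat}
Let $T$ be a reduced F-finite noetherian ring, and $S$ a flat $T$-algebra with $S=T[S^p]$. Suppose that $(S\otimes_T\kappa(P))_\red$ is geometrically reduced over $\kappa(P)$ for each minimal prime $P\subset T$. Then $G=S_\red$ is pristine over $T$.
\end{theorem}

\proof
A non-zerodivisor of $T$ stays a non-zerodivisor in $S$, hence in $G$. So $G$ is torsion-free. Its generic fibers are pristine by Lemma \ref{basic}, and by the same lemma it suffices to prove that $G$ is flat. In particular, the theorem holds over finite products of fields and over Dedekind domains. We proceed by induction on $\dim(T)$.

\smallskip
\emph{Step 1: The ring $T$ is normal.} We may assume that it is a domain. The map $G\otimes_TT^{1/q}\to G^{1/q}$ is surjective and generically bijective, so its kernel is torsion. Hence each $T$-linear map $T^{1/q}\to T$ induces a $G$-linear map $G^{1/q}\to G$. The $T$-module $T^{1/p}$ is finite and torsion-free, so some linear form on it does not vanish at $1$. Thus Lemma \ref{uniform} gives a non-zero $c_0\in T$ with the following property: for every $c\in c_0T$ and every $q$, there is a $G$-linear map $\psi:G^{1/q}\to G$ with $\psi(1)=c$.

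Fix a non-zero non-unit $c\in c_0T$. We claim that $G/cG$ is flat over $T/cT$. Let $W$ be the semilocalization of $T$ at the minimal primes of $c$. This is a Dedekind domain, so $G_W=G\otimes_TW$ is pristine over $W$. For each minimal prime $P$ of $c$, it follows that $(S\otimes\kappa(P))_\red=G_W\otimes\kappa(P)$ is geometrically reduced. By induction, $(S/cS)_\red$ is pristine over $(T/cT)_\red$. By normality we have $T/c^2T\subset W/c^2W$. Now Lemma \ref{image} shows that
$$
H=G/(G\cap c^2G_W)
$$
is flat over $T/c^2T$.

Let $g\in G\cap c^2G_W$, and lift it to $s\in S$. There are $s'\in S$ and $w\in T$, the latter outside the minimal primes of $c$, such that $ws-c^2s'$ is nilpotent. So $w^qs^q\in c^{2q}S$ for some $q$. The element $w$ is a non-zerodivisor on $T/c^{2q}T$ by normality, hence on $S/c^{2q}S$ by flatness. Therefore $s^q\in c^{2q}S$, and $g=c^2h$ with $h\in G^{1/q}$. Applying $\psi$ gives $cg=c^2\psi(h)$, whence $g\in cG$. This shows $G/cG=H/cH$, and the claim follows.

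Each non-zero proper ideal $I\subset T$ contains such an element $c$. As $c$ is a non-zerodivisor on $T$ and $G$, we get
$$
\Tor_1^T(T/I,G)=\Tor_1^{T/cT}(T/I,G/cG)=0.
$$
So $G$ is flat.

\smallskip
\emph{Step 2: The general case.} The normalization $T'$ is a finite $T$-algebra, and $G'=(S\otimes_TT')_\red$ is pristine over $T'$ by Step 1.

We first check that $C=(S\otimes_T\kappa)_\red$ is geometrically reduced for every residue field $\kappa$ of $T$. Let $\kappa'$ be the residue field of $T'$ at some prime above. Choose $q$ so that the compositum $\kappa''=\kappa'\kappa^{1/q}$ is separable over $\kappa^{1/q}$. The map $C\otimes_\kappa\kappa^{1/q}\to C^{1/q}$ is surjective with nil kernel. Consequently
$$
C^{1/q}\otimes_{\kappa^{1/q}}\kappa''=(S\otimes_T\kappa'')_\red=G'\otimes_{T'}\kappa''.
$$
The right-hand side is geometrically reduced over $\kappa''$. Hence $C^{1/q}$ is geometrically reduced over $\kappa^{1/q}$, and thus $C$ is so over $\kappa$.

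The conductor $\ff$ of $T\subset T'$ contains a non-zerodivisor. By induction, $(S/\ff S)_\red$ is pristine over $(T/\ff)_\red$. Apply Lemma \ref{image} to $T/\ff\subset T'/\ff$. It shows that the image $H$ of $S\to G'/\ff G'$ is flat over $T/\ff$, with $H\otimes_{T/\ff}T'/\ff=G'/\ff G'$. We have $S\subset S\otimes_TT'$ by flatness, and so $G\subset G'$. Moreover $\ff G'=\ff G\subset G$. Thus
$$
T=T'\times_{T'/\ff}T/\ff\qquad\text{and}\qquad G=G'\times_{G'/\ff G'}H.
$$
A module obtained by gluing flat modules over $T'$ and $T/\ff$ along an isomorphism over $T'/\ff$ is flat over $T$ (\cite{Ferrand}, Th\'eor\`eme 2.2). Hence $G$ is flat.
\qed

\section{Rings of invariants}\label{s3}

Our second key result does not involve completions. The d\'evissage in its proof is modeled on the proof of Chevalley's affineness theorem (\cite{EGA}, Th\'eor\`eme 6.7.1).

\begin{theorem}\label{invariants}
Let $R\subset T$ be a faithfully flat extension, where $T$ is a reduced F-finite noetherian ring with $T=R[T^p]$. Set
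$$
B=\{t\in T\mid t^q\in R\text{ for some }q\},
$$
and suppose that the generic fibers of $B\subset T$ are geometrically reduced. Then $IT\cap B=I$ for every ideal $I\subset B$, and the ring $B$ is noetherian and F-finite.
\end{theorem}

\proof
\emph{Step 1: A flat equivalence relation.} The ring $R$ is noetherian by faithful flatness, and $\Spec(B)\to\Spec(R)$ is a homeomorphism. Regard $S=T\otimes_RT$ as a $T$-algebra via the first factor. It is flat, with $S=T[S^p]$. A minimal prime $P\subset T$ contracts to a minimal prime of $R$, hence of $B$. The surjection $\kappa(P)\otimes_RT\to\kappa(P)\otimes_BT$ has nil kernel and geometrically reduced target. So $G=S_\red$ is pristine over $T$ by Theorem \ref{flat}. By symmetry, this holds for both factors.

Let $G_n$ be the reduction of the $(n+1)$-fold tensor power of $T$ over $R$. The $n$-fold product $G\otimes_T\dots\otimes_TG$ is pristine over $T$, hence reduced, hence equal to $G_n$. Therefore $\Spec(G)\rightrightarrows\Spec(T)$ is a flat equivalence relation with nerve $\Spec(G_\bullet)$, and all $n+1$ maps $T\to G_n$ are pristine.

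An \emph{equivariant module} is a $T$-module $M$ with an isomorphism between its two base changes to $G$, satisfying the cocycle condition over $G_2$. Tensor products of equivariant modules are equivariant. By flatness, so are kernels and cokernels of equivariant maps. Let $H^i(M)$ be the cohomology of the cosimplicial $R$-module $M\otimes_TG_\bullet$. These groups commute with filtered direct limits, and short exact sequences yield long exact sequences. The elements of $H^0(M)$ are called \emph{invariants}. An element $t\in T$ is invariant if and only if $t^q\otimes1=1\otimes t^q$ in $S$ for some $q$. So $H^0(T)=B$, by faithful flatness.

\smallskip
\emph{Step 2: Passing to the perfection.} Let $\fp\subset R$ be a radical ideal, and put
$$
Z=(T/\fp T)_\red\qquad\text{and}\qquad A=(R/\fp)^{1/\infty}.
$$
The map $A\to Z^{1/\infty}$ is the direct limit of $R/\fp\to T/\fp T$ along Frobenius, so it is faithfully flat. For each of the maps $T\to G_n$, Lemma \ref{basic} gives
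$$
Z^{1/q}\otimes_TG_n=\big((G_n/\fp G_n)_\red\big)^{1/q}.
$$
Hence the $Z^{1/q}$ form a direct system of equivariant modules. In the limit, $Z^{1/\infty}\otimes_TG_n$ is the perfection of $G_n/\fp G_n$, which is the $(n+1)$-fold tensor power of $Z^{1/\infty}$ over $A$. If $M$ is an equivariant module that is a $Z$-module, we thus get a descent datum on $M\otimes_ZZ^{1/\infty}$ with respect to $A\to Z^{1/\infty}$. Faithfully flat descent yields
\begin{equation}\label{vanish}
\varinjlim_q H^i(M\otimes_ZZ^{1/q})=0\qquad\text{for all } i>0.
\end{equation}
It also yields $H^0(Z^{1/q})=Z^{1/q}\cap A$. These invariants generate the $Z$-module $Z^{1/q}$, because $Z=R[Z^q]$. Finally, if $\fb\subset Z$ is a non-zero equivariant ideal, then $\fb Z^{1/\infty}$ descends to a non-zero ideal of $A$. Taking $q$-th powers, we see that $\fb$ contains a non-zero element of $R/\fp$.

\smallskip
\emph{Step 3: A uniform annihilator.} Suppose now that $\fp$ is prime. Choose finitely many invariant generators of $Z^{1/p}$, including $1$, and among them a maximal $Z$-linearly independent subset $e_1=1,e_2,\dots,e_n$. Put $E=\bigoplus Ze_j$. For each generator $m$, the kernel of $Z\to Z^{1/p}/E$, $z\mapsto zm$ is a non-zero equivariant ideal. By Step 2, there is $c\in R\smallsetminus\fp$ with $cZ^{1/p}\subset E$. Let $\phi(z)$ be the $e_1$-coordinate of $cz$. Then $\phi:Z^{1/p}\to Z$ is equivariant, with $\phi(1)=c$.

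Consider the maps $\phi_q:Z^{1/q}\to Z$ from Lemma \ref{uniform}. Since $\phi$ sends $Z^{1/p}\cap A$ into the perfect ring $A$, the recursion shows that $\phi_q$ sends $Z^{1/q}\cap A$ into $A$. So $\phi_q$ maps invariant generators to invariants, and hence is equivariant. For $M$ as in Step 2, multiplication by $c^2$ thus factors equivariantly as $M\to M\otimes_ZZ^{1/q}\to M$, for every $q$. With \eqref{vanish} we conclude
\begin{equation}\label{killed}
c^2H^i(M)=0\qquad\text{for all } i>0.
\end{equation}

\smallskip
\emph{Step 4: Every equivariant module $M$ is acyclic,} that is, $H^i(M)=0$ for all $i>0$. Suppose not. Let $\fp\subset R$ be maximal among the ideals that annihilate some non-acyclic $M$. This ideal is prime: if $ab\in\fp$ with $a,b\notin\fp$, then $aM$ and $M/aM$ are acyclic, and so is $M$. Filtering $M$ by the powers of the equivariant ideal $\sqrt{\fp T}$, we may assume that $M$ is a $Z$-module. Take $c$ as in Step 3. By maximality, the kernel and cokernel of $c^2:M\to M$ are acyclic. So both maps
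$$
H^i(M)\longrightarrow H^i(c^2M)\longrightarrow H^i(M)
$$
are surjective for $i>0$. Their composite vanishes by \eqref{killed}. Hence $M$ is acyclic, a contradiction.

\smallskip
\emph{Step 5: Conclusion.} By Step 4, the functor $H^0$ is exact. The elements of an ideal $I\subset B$ define an equivariant surjection from a direct sum of copies of $T$ onto $IT$. Taking invariants gives $I=IT\cap B$. Thus ascending chains of ideals in $B$ are stationary. Likewise, Step 2 with $\fp=0$ gives an equivariant surjection $T^N\to T^{1/p}$. Taking invariants, we obtain a surjection $B^N\to T^{1/p}\cap R^{1/\infty}=B^{1/p}$.
\qed

\section{Excellence of the $p$-radical closure}\label{s4}

In this section, $R$ is a formally integral local noetherian ring with residue field $k$. We write $T=\hat R$, and keep the notation $F\subset F_\infty\subset K$ from the introduction. Each intermediate ring $R\subset B\subset R^\prc$ is local, with $\fm_B=B\cap\fm_T$ and residue field $k$.

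\begin{lemma}\label{same}
If $B$ is noetherian and $\fm_B=\fm_RB$, then $\hat R\to\hat B$ is bijective and $R\subset B$ is faithfully flat.
\end{lemma}

\proof
We have $B=R+\fm_RB$, so $R/\fm_R^n\to B/\fm_B^n$ is surjective. It is also injective, because its composite with the map to $T/\fm_T^n$ is bijective. Hence $\hat B=T$. Since $T$ is faithfully flat over both $R$ and $B$, the second assertion follows.
\qed

\begin{theorem}\label{main}
Suppose that $[k:k^p]<\infty$ or $\dim(R)\leq1$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The field extension $F_\infty\subset K$ is separable.
\item The ring $R^\prc$ is excellent.
\end{enumerate}
If these conditions hold, then $\hat R\to\widehat{R^\prc}$ is bijective, and $R\subset R^\prc$ is faithfully flat.
\end{theorem}

\proof
Write $B=R^\prc$ and $L=F_\infty$. Assume (ii). A noetherian intermediate ring with reduced generic formal fiber has completion $T$, by \cite{Schroeer}, Theorem 3.7. Excellence then shows that $K$ is separable over $\Frac(B)$. This forces $\Frac(B)=L$, and (i) follows.

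Now assume (i), and that $[k:k^p]<\infty$. Then $T$ is F-finite by the Cohen structure theorem. Since $R$ is dense in $T$, Nakayama's Lemma over $T^p$ gives $T=R[T^p]$.

We claim that $\Frac(B)=L$. By separability, the map $K^q\otimes_{L^q}L\to K$ is injective. Its restriction to $K^q\otimes_{L^q}FL^q$ is already surjective, because $K=K^qF$. Hence $L=FL^q$ for all $q$. The domain $C=T\otimes_RF$ is excellent, with field of fractions $K$, so its integral extension $C[L]\subset K$ is finite. Being generated by finitely many elements of $L$, it satisfies $C[L]^q\subset C$ for some $q$. Thus $L=FL^q\subset C$. So each element of $L$ becomes an element of $T\cap L=B$ after multiplication by a non-zero element of $R$. This proves the claim.

The generic fiber of $B\subset T$ is therefore an $L$-subalgebra of $K$, and hence geometrically reduced. By Theorem \ref{invariants}, the ring $B$ is noetherian and F-finite, thus excellent. Moreover $\fm_B=\fm_RT\cap B=\fm_RB$, so Lemma \ref{same} applies.

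It remains to treat $\dim(R)=1$ with arbitrary $k$, the case of dimension zero being trivial. For non-zero $x\in\fm_R$ we have $xT\cap B=xB$, because $B=T\cap L$. Since $R/xR=T/xT$, we get $B/xB=R/xR$. Every non-zero ideal of $B$ contains such an $x$. So $B$ is noetherian, with $\fm_B=\fm_RB$, and Lemma \ref{same} applies. From $K=T[1/x]$ we get $\Frac(B)=L$. By (i), both formal fibers of $B$ are geometrically regular. As one-dimensional noetherian domains are universally catenary, $B$ is excellent.
\qed

\medskip
In particular, if $R$ is regular with $[k:k^p]<\infty$ and (S) holds, then $R^\prc$ is an excellent regular local ring. The universal property in \cite{Schroeer}, Corollary 4.5 extends as follows:

\begin{corollary}
In the situation of the theorem, suppose that {\rm(S)} holds. Then $R\to R^\prc$ is initial among the local homomorphisms from $R$ to reduced excellent local rings.
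\end{corollary}

\proof
Let $R\to A$ be such a homomorphism. The rings $\hat A$ and $\hat A\otimes_A\hat A$ are reduced, since $A\to\hat A$ is flat with geometrically reduced fibers. The image $b\in\hat A$ of an element of $R^\prc$ has some $b^q\in A$. So $b\otimes1=1\otimes b$, and $b\in A$ by faithful flatness. The resulting map $R^\prc\to A$ is unique, because $q$-th roots in $A$ are unique.
\qed

\medskip
Note that (S) holds for non-excellent rings in every dimension $d\geq1$. The following example is of the classical kind going back to F.~K.~Schmidt. Choose $a_i\in\FF_p$ so that the first of the series $t_n=\sum_{i\geq n}a_ix^{p^{i-n}}$, $n\geq0$, is transcendental over $\FF_p(x)$. Let $V=\FF_p(x,t_0)\cap\FF_p[[x]]$, and let $R$ be the localization of $V[y_2,\dots,y_d]$ at the origin. Since $t_n=a_nx+t_{n+1}^p$, the field $F(t_1,t_2,\dots)$ is a non-trivial purely inseparable extension of $F$. It has the $p$-basis $x,y_2,\dots,y_d$, so $K$ is separable over it.

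\medskip
We now turn to the cofinality question. Here the residue field is arbitrary, and (S) is not needed.

\begin{theorem}\label{cofinal}
Suppose that $R$ is normal, and that its formal fibers over primes of height one are reduced. Let $R\subset B\subset R^\prc$ be an intermediate ring with $B=T\cap\Frac(B)$, for example $B=R^\prc$. Then every ideal of $B$ is extended from $R$. The ring $B$ is noetherian, faithfully flat over $R$, and has completion $\hat R$.
\end{theorem}

\proof
Let $b\in B$ be a non-zero non-unit, with $a=b^q\in R$. Let $\fp$ run through the minimal primes of $aR$, and $P$ through $\Ass(T/\fp T)$. Since $T/\fp T$ is reduced, we have $PT_P=\fp T_P$. So $T_P$ is a discrete valuation ring with the same uniformizer as $R_\fp$. Hence $n_\fp=v_\fp(a)/q=v_P(b)$ is an integer. Put $\fa=\bigcap\fp^{(n_\fp)}$.

By flatness, the associated primes of $T/aT$ and of $T/\fa T$ are precisely these $P$ (\cite{Matsumura}, Theorem 23.2). At each of them we have $\fa T_P=bT_P$. It follows that $b\in\fa T$ and $b^{q-1}\fa\subset aT$, whence $\fa T=bT$. Since $T$ is local, $bT=gT$ for some $g\in\fa$. Both $b/g$ and $g/b$ lie in $T\cap\Frac(B)=B$. Thus $bB=gB$. So all ideals of $B$ are extended from $R$, and Lemma \ref{same} applies.
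\qed

\medskip
If $T$ is normal, the normalization of each finite $R$-algebra $A\subset R^\prc$ equals $T\cap\Frac(A)$. So the cofinality assumption in \cite{Schroeer}, Theorem 3.10 follows from the other assumptions made there.

\section{Completions of finite intermediate rings}\label{s5}

We now reverse the point of view. Let $T$ be a complete local noetherian domain of positive dimension, with maximal ideal $\fm$, residue field $k$ and field of fractions $K$. We construct subrings with completion $T$ by the method of Heitmann \cite{Heitmann}, in the following form.

Call a subfield $F\subset K$ \emph{small} if $|F|<|T|$. Note that $T$ is uncountable. By an \emph{$F$-coset} we mean either a residue class modulo $\fm$, or a non-empty set of the form
\begin{equation}\label{coset}
\{t\in T\mid c-at\in a_1T+\dots+a_nT\},
\end{equation}
with $n\geq1$, $c\in F$ and $a,a_i\in F^\times$. Each $F$-coset is a coset $t_0+\fb$ of a non-zero ideal $\fb\subset T$, and so has cardinality $|T|$.

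\begin{lemma}\label{heitmann}
Let $F_1\subset K$ be a countable subfield containing generators of $\fm$. Let $\cF$ be a family of fields between $F_1$ and $K$ that contains $F_1$ and is closed under unions of chains. Suppose that for each small $F\in\cF$, every $F$-coset contains some $t\neq0$ with $F(t)\in\cF$. Then there is $F\in\cF$ such that $R=F\cap T$ is local noetherian, with $\Frac(R)=F$ and $\hat R=T$.
\end{lemma}

\proof
Call $F$ \emph{saturated} if each $F$-coset of the form \eqref{coset} meets $F^\times$. There are at most $|F|$ such cosets. Treating them one after another, and repeating this countably often, we enlarge any small member of $\cF$ to a saturated member of the same cardinality. Now index $k$ by the ordinals $\alpha<|k|$. At stage $\alpha$, adjoin a lift of the corresponding element of $k$ to the union of the previous fields, and saturate. The field at this stage has cardinality at most $|\alpha|+\aleph_0$, so it is small. The union $F\in\cF$ is saturated, and $R=F\cap T$ is local with residue field $k$.

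The cosets $\{t\mid at\in T\}$ show that $\Frac(R)=F$. We have $IT\cap R=I$ for principal ideals $I\subset R$. By saturatedness and induction on the number of generators, this holds for all finitely generated $I$. Hence $R$ is noetherian. Since $\fm=\fm_RT$, the maps $R/\fm_R^n\to T/\fm^n$ are bijective.
\qed

\medskip
This leads to a converse of \cite{Schroeer}, Theorem 3.2. Let $\bar K$ be an algebraic closure of $K$.

\begin{theorem}\label{finite}
For a finite $T$-algebra $S$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item There is a local noetherian ring $R$ with $\hat R=T$, and a finite $R$-algebra $A\subset R^\prc$, such that $\hat A\simeq S$ as $T$-algebras.
\item The $T$-module $S$ is torsion-free, the map $T\to S_\red$ is bijective, and
$$
S\otimes_T\bar K\simeq\bar K[z_1,\dots,z_r]/(z_1^{q_1},\dots,z_r^{q_r})
$$
for some $r\geq0$ and some powers $q_i$ of $p$.
\end{enumerate}
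\end{theorem}

\proof
Assume (i). As $A$ embeds into a free $R$-module, $\hat A=A\otimes_RT$ is torsion-free. The equality $(\hat A)_\red=T$ is Schr\"oer's theorem. The last condition holds because every finite purely inseparable field extension takes this form over an algebraically closed field \cite{Rasala}.

Assume (ii). The idea is to descend $S$ by means of generic generators. Put $\Lambda=S\otimes_TK$, and let $\epsilon:\Lambda\to K$ be the reduction map, so that $\epsilon(S)=T$. Choose generators $f_1,\dots,f_m$ of the $T$-module $S$, such that $f_1,\dots,f_n$ is a basis of $\Lambda$. Choose a countable field $F_0\subset K$, containing generators of $\fm$, such that $\Lambda_0=\bigoplus_{i\leq n}F_0f_i$ is an $F_0$-subalgebra containing all $f_j$, with $\epsilon(\Lambda_0)=F_0$. Set
$$
y_j=f_j+\sum_{i\leq n}u_{ij}f_i\qquad(1\leq j\leq m),
$$
where the $u_{ij}\in\fm$ are algebraically independent over $F_0$. The $y_j$ generate $S$ by Nakayama's Lemma, and $y_1,\dots,y_n$ is a basis of $\Lambda$.

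Let $U$ be the integral affine $F_0$-scheme of $m$-tuples in $\Lambda_0$ whose first $n$ entries form a basis. Let $\pi:U\to\mathbb{A}^N$ record, with respect to this basis, the structure constants of the algebra, the coordinates of $1$, and those of the remaining entries. The $K$-valued point $y$ maps to the generic point of $U$. Let $F_1\subset K$ be the field generated over $F_0$ by the coordinates of $\pi(y)$. Then $E_1=\sum F_1y_j$ is an $F_1$-algebra with $E_1\otimes_{F_1}K=\Lambda$.

We claim that $E_1$ is a field. The fiber $X=U\times_{\mathbb{A}^N}\Spec(F_1)$ is a localization of $U$, hence integral. It represents the functor of algebra isomorphisms from $E_1$ to $\Lambda_0\otimes_{F_0}F_1$. Composing with $\epsilon$ gives a morphism $X\to\Spec(E_1)$. Over $\bar K$, this becomes the evaluation map $\Aut(Y)\to Y$, $g\mapsto g(0)$, where $Y$ is the scheme underlying the group scheme $\prod\alpha_{q_i}$. The translations provide a section. Therefore $E_1\to\Gamma(X,\mathcal{O}_X)$ is injective, and the claim follows.

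Let $\cF$ be the family of fields $F_1\subset F\subset K$ for which $E_1\otimes_{F_1}F$ is a field. It is stable under unions of chains and under adjoining a transcendental element. So Lemma \ref{heitmann} gives some $F\in\cF$ for which $R=F\cap T$ has completion $T$. Consider the field $E=\sum Fy_j\subset\Lambda$ and its submodule $A=\sum Ry_j$. By flatness, $A\otimes_RT\subset E\otimes_RT\subset\Lambda$, and the image is $S$. Faithful flatness gives $A=E\cap S$, so $A$ is a ring, and $\epsilon$ embeds it into $T$. For $a\in A$ and large $q$, we have $a^q=\epsilon(a)^q\in E\cap T=R$. Thus $\epsilon(A)\subset R^\prc$, and its completion is $S$.
\qed

\section{Non-noetherian closures}\label{s6}

We begin with $T=k[[x_1,\dots,x_d]]$, where $d\geq2$. Write $x=x_1$, $y=x_2$ and $\partial=\partial/\partial x$. All subfields of $K$ are now assumed to contain the $x_i$. The letter $V$ runs through the localizations of $T$ at primes of height one, so that $T=\bigcap V$. For a subfield $E$, there are at most $|E|$ rings $V$ with $E\not\subset V$.

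\begin{lemma}\label{generic}
For each small subfield $E\subset K$ there is $s\in T$ such that:
\begin{enumerate}[\rm(i)]
\item If $E\not\subset V$, then the class of $s$ in the residue field of $V$ is transcendental over the residue field of $V\cap E$.
\item The elements $s,\partial s$ are algebraically independent over $E$.
\item If $[k:k^p]=\infty$, then $s\notin K^pE$.
\end{enumerate}
\end{lemma}

\proof
If $[k:k^p]<\infty$, put $w=0$. Otherwise choose elements $u_n\in k$ and derivations $\delta_n$ of $k$, for $n\geq0$, with $\delta_n(u_n)=1$ and $\delta_n(u_m)=0$ for $m\neq n$. Extend the $\delta_n$ coefficientwise to $T$, and then to $K$. The map $\delta=(\delta_n):K\to K^{\mathbb{N}}$ is $K^p$-linear, so $\delta(K^pE)$ spans a $K$-vector space of dimension at most $|E|$. For $a\in T$, it sends $\sum_n u_n(xa^p)^n$ to the sequence $((xa^p)^n)_n$. These $|T|$ sequences are linearly independent, by the Vandermonde determinant. So we may choose $w\in T\smallsetminus K^pE$.

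We take $s=w+x\gamma^p+\beta^p+\alpha^p$, with $\gamma\in T$, $\beta\in k[[y]]$ and $\alpha\in xk[[x]]$. Then (iii) holds. Each parameter ranges over a set of cardinality $|T|$. First choose $\gamma$ so that $\partial s=\partial w+\gamma^p$ is transcendental over $E$. For $V=T_{(x)}$, the class of $s$ does not depend on $\alpha$, and depends injectively on $\beta$. Choose $\beta$ so that (i) holds for this $V$. For every other $V$, the class of $s$ depends injectively on $\alpha$. Hence at most $|E|$ values of $\alpha$ violate (i) or (ii).
\qed

\medskip
Let us call a subfield $L\subset K$ \emph{closed} if $L\cap K^p=L^p$ and if, in case $[k:k^p]=\infty$, the extension $L\subset K$ is moreover separable. This property passes to unions of chains.

\begin{lemma}\label{adjoin}
Let $L$ be a small closed subfield, $t_0\in T$, and $\fb\subset T$ a non-zero ideal. Then there is $t\in t_0+\fb$, transcendental over $L$, such that $L(t)$ is closed and the following holds: whenever $t_0+\fb V=v+uV$ with $u,v\in L$, the ring $V\cap L(t)$ is a localization of $(V\cap L)[(t-v)/u]$.
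\end{lemma}

\proof
Write $\fb=(z_1,\dots,z_m)$ with $z_j\neq0$. For each $l\in L\smallsetminus K^p$, choose a derivation $\delta_l$ of $K$ with $\delta_l(l)\neq0$. Choose small fields $E_1\subset\dots\subset E_m$, stable under $\partial$ and all $\delta_l$, and elements $s_j$, as follows. The field $E_1$ contains $L$, $t_0$ and all $z_j$. The element $s_j$ is given by Lemma \ref{generic} for $E_j$, and $E_{j+1}$ contains $s_j$. Put $t=t_0+\sum z_js_j$. Since $t\in E_m+z_ms_m$, the elements $t,\partial t$ are algebraically independent over $E_m$.

Let $f\in L(t)\cap K^p$. To see that $f\in L(t)^p$, we may multiply by a $p$-th power and assume $f=\sum l_it^i$ with $l_i\in L$. From
$$
0=\partial f=\sum\partial(l_i)t^i+\Big(\sum il_it^{i-1}\Big)\partial t
$$
we get $l_i=0$ for $p\nmid i$. Then $0=\delta_l(f)=\sum\delta_l(l_i)t^i$ for all $l$. So $l_i\in L\cap K^p=L^p$, and $f\in L(t)^p$. If $[k:k^p]=\infty$, then $t\notin K^pL$. Hence a $p$-basis of $L$ together with $t$ is $p$-independent in $K$, and $L(t)\subset K$ is separable by Mac Lane's criterion. Thus $L(t)$ is closed.

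Suppose finally that $t_0+\fb V=v+uV$. If $L\subset V$, then $V\cap L(t)$ lies between the principal ideal domain $L[t]$ and $L(t)$, and so is a localization of $L[t]$. Otherwise consider
$$
t'=(t-v)/u=(t_0-v)/u+\sum(z_j/u)s_j.
$$
The coefficients lie in $V\cap E_1$, and some $z_j/u$ is a unit. The classes of the $s_j$ are algebraically independent over the residue field of $V\cap E_1$. So the class of $t'$ is transcendental over the residue field of $V\cap L$. Hence every primitive polynomial in $t'$ over $V\cap L$ is a unit in $V$, and the assertion follows.
\qed

\begin{proposition}\label{derivations}
Let $\Sigma\subset T$ be a finite subset. There is a local noetherian subring $R\subset T$, containing $\Sigma$ and with $\hat R=T$, such that $F_\infty$ is closed and the following holds: there are elements $b_1,b_2,\ldots\in R^\prc$ and $F$-derivations $D_1,D_2,\ldots$ of $F_\infty$ preserving $R^\prc$, with $D_i(b_i)=1$ and $D_i(b_j)=0$ for $i\neq j$.
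\end{proposition}

\proof
Fix a basis $(e_\nu)$ of $K$ over $K^p$. There is a countable subfield $E\supset\Sigma$ that contains, along with each element $\sum z_\nu^pe_\nu$, all $z_\nu$ and $e_\nu$ for which $z_\nu\neq0$. Then $E$ and $K^p$ are linearly disjoint over $E^p$, so $E$ is closed.

Note that $\fm V=V$, because $d\geq2$. Apply Lemma \ref{adjoin} repeatedly, with $t_0=0$ and $\fb=\fm$. We obtain $b_1,b_2,\ldots\in\fm$, algebraically independent over $E$, such that $L_1=E(b_1,b_2,\dots)$ is closed and each $V\cap L_1$ is a localization of $(V\cap E)[b_1,b_2,\dots]$. Put $F_1=E(b_1^p,b_2^p,\dots)$.

Let $\cF$ be the family of fields $F_1\subset F\subset K$ such that $L=F(b_1,b_2,\dots)$ is closed and admits $F$-derivations $D_i$, with the prescribed values on the $b_j$, that preserve every ring $V\cap L$. The derivations $\partial/\partial b_i$ show that $F_1\in\cF$. The $D_i$ are unique, so $\cF$ is closed under unions of chains.

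Let $F\in\cF$ be small, and $t_0+\fb$ be an $F$-coset. Then each $t_0+\fb V$ has the form $v+uV$ with $u,v\in F$. This is clear for $\fb=\fm$. For a coset \eqref{coset}, choose $j$ with $\sum a_iV=a_jV$. Then $t_0+\fb V$ equals $V$ if $a\in a_jV$, and equals $c/a+(a_j/a)V$ otherwise. Take $t$ as in Lemma \ref{adjoin}, and extend the $D_i$ to $L(t)$ by $D_i(t)=0$. They annihilate $(t-v)/u$, and therefore preserve $V\cap L(t)$. So $F(t)\in\cF$.

Now Lemma \ref{heitmann} gives $F\in\cF$ and $R=F\cap T$. The field $L$ is closed and purely inseparable over $F$, so $L=F_\infty$. The $D_i$ preserve $R^\prc=T\cap L=\bigcap(V\cap L)$.
\qed

\medskip
We can now treat arbitrary completions.

\begin{theorem}\label{counter}
Let $T$ be a complete local noetherian domain of characteristic $p$ and dimension at least two, with residue field $k$. Then there is a local noetherian ring $R$ with $\hat R=T$ such that the maximal ideal of $R^\prc$ is not finitely generated. If $[k:k^p]=\infty$, one may choose $R$ so that {\rm(S)} holds.
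\end{theorem}

\proof
By the Cohen--Gabber Theorem (see \cite{KS}, Theorem 1.1), there is a subring $T_0=k[[x_1,\dots,x_d]]$ such that $T$ is finite over $T_0$ and $K$ is separable over $K_0=\Frac(T_0)$. Write $T=T_0[Y_1,\dots,Y_r]/(f_1,\dots,f_s)$, where the $f_j$ include a monic polynomial from each $T_0[Y_i]$. Apply Proposition \ref{derivations} to $T_0$ and the set of coefficients of the $f_j$. Denote the resulting ring by $R_0$, and put $F_0=\Frac(R_0)$, $L_0=(F_0)_\infty$ and $B_0=R_0^\prc$.

The $R_0$-algebra $R=R_0[Y_1,\dots,Y_r]/(f_1,\dots,f_s)$ is finite, with $R\otimes_{R_0}T_0=T$. So it is local noetherian with completion $T$. Its field of fractions $F$ satisfies $F\otimes_{F_0}K_0=K$, and is thus separable over $F_0$. Let $e_1,\dots,e_n\in R$ be a basis of $F$ over $F_0$, and put $L=F\otimes_{F_0}L_0\subset K$. By separability, the $e_j^p$ form a basis as well. Hence if $z=\sum z_je_j$ with $z_j\in K_0$ has $z^p\in L$, then $z_j^p\in L_0$, and so $z\in L$. This shows $L=F_\infty$. If $[k:k^p]=\infty$, then $K=L\otimes_{L_0}K_0$ is separable over $L$, so (S) holds.

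Put $B=R^\prc=T\cap L$. Choose a non-zero $\Delta\in R_0$ with $\Delta R\subset\bigoplus R_0e_j$. Then $\Delta T\subset\bigoplus T_0e_j$, whence $\Delta B\subset\bigoplus B_0e_j\subset B$. Extend the $D_i$ to $F$-derivations of $L$. The $\Delta D_i$ then restrict to $R$-derivations $B\to T$. Their values on the $b_j$ show that they are linearly independent over $T$.

Suppose that $\fm_B=(g_1,\dots,g_m)$. Some non-trivial $T$-linear combination $D$ of the $\Delta D_i$ annihilates all $g_j$. Since $B=R+\fm_B$, we have $B=R[g_1,\dots,g_m]+\fm_B^{N+1}$ for all $N$. Therefore $D(B)\subset\bigcap_N\fm_T^N=0$, a contradiction.
\qed

\medskip
Combining this with Theorem \ref{main}, we get:

\begin{corollary}
For a complete local noetherian domain $T$ of characteristic $p$ with residue field $k$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The ring $R^\prc$ is noetherian for every local noetherian $R$ with $\hat R=T$ that satisfies {\rm(S)}.
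\item The ring $R^\prc$ is excellent, with completion $T$, for every such $R$.
\item We have $\dim(T)\leq1$ or $[k:k^p]<\infty$.
\end{enumerate}
\end{corollary}

For $T=k[[x_1,\dots,x_d]]$ the rings $R$ in question are regular, so this settles the question on regular local rings raised at the end of \cite{Schroeer}.

\end{document}
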